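# The rique-number of $K_n$: within one for all $n$, and exactly for almost all $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rique-number of a graph is the least number of restricted-input deques needed to process its edges in some vertex order. For $K_n$ it was known to lie between roughly $0.2929\,n$ and $n/3$, and it was conjectured to equal $\lfloor (n-1)/3\rfloor$. We disprove the conjecture and close the gap. The rique-number of $K_n$ exceeds $\big\lceil n-2-\sqrt{(n-2)(n-3)/2}\,\big\rceil$ by at most one for every $n\ge3$, and it equals this value for all $n$ outside a set of density zero.

## 1. Introduction

We identify the vertices of an ordered graph with consecutive integers and write an edge as $(x,y)$ with $x<y$. Its *length* is $y-x$. All intervals $[a,b]$ are intervals of integers.

A set of edges is a *rique* if it contains no three edges $(a,a'),(b,b'),(c,c')$ with

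$$a<b<c<b'<\min(a',c'). \tag{1}$$

By [1, Lemma 1], these are the edge sets that can be processed by a deque with insertions at the head and removals at both ends. The *rique-number* $\operatorname{riq}(G)$ is the least $k$ such that, for some vertex order, $E(G)$ can be partitioned into $k$ riques, called *pages*. A subset of a rique is a rique, so it suffices to cover $E(G)$.

Throughout, put

$$\kappa=1-\frac1{\sqrt2},\qquad \lambda=\sqrt2-1,\qquad \Lambda(n)=n-2-\sqrt{\frac{(n-2)(n-3)}2}.$$

**Previous results.** Bekos, Felsner, Kindermann, Kobourov, Kratochvíl and Rutter [1] introduced the rique-number and proved
$$\kappa(n-2)\le \operatorname{riq}(K_n)\le\lceil n/3\rceil.$$
Their proof gives the slightly stronger lower bound $\Lambda(n)$. Bekos, Kaufmann, Pavlidi and Rieger [2] lowered the upper bound to $\lfloor (n-1)/3\rfloor$ (a few small values, such as $n=5$, must be excepted) and conjectured that this value is exact. To my knowledge, these are the best previous bounds.

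**New results.**

**Theorem 1.**

(a) For every $n\ge3$, we have $\operatorname{riq}(K_n)\le\lceil\kappa n\rceil$.

(b) For every $\varepsilon>0$ and all sufficiently large $n$, we have $\operatorname{riq}(K_n)\le\lceil\Lambda(n)+\varepsilon\rceil$.

**Corollary 2.** For every $n\ge3$,
$$\lceil\Lambda(n)\rceil\le\operatorname{riq}(K_n)\le\lceil\Lambda(n)\rceil+1.$$
Moreover, $\operatorname{riq}(K_n)=\lceil\Lambda(n)\rceil$ for all $n$ outside a set of natural density zero.

*Proof.* The lower bound is that of [1]; see Section 2. Since $(n-2)(n-3)=(n-\frac52)^2-\frac14$, we have
$$\Lambda(n)>\kappa n-2+\frac5{2\sqrt2}>\kappa n-\frac14,$$
so (a) gives the upper bound.

The difference between the two sides of the first inequality tends to $0$, and $\kappa$ is irrational. Hence $\Lambda(n)$ is equidistributed modulo $1$. By (b), the set of $n$ with $\operatorname{riq}(K_n)\ne\lceil\Lambda(n)\rceil$ has upper density at most $\varepsilon$, for every $\varepsilon>0$. ∎

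In particular, the conjecture of [2] fails for every $n\ge50$. We do not decide between the two possible values for every $n$.

Section 3 reduces the construction of a layout to a problem about sums of two permutations. Section 4 solves this problem with a small loss, which gives (a). Section 5 removes almost all of the loss, which gives (b).

As in [2, 3, 5], we view edges as grid points and build pages from monotone grid paths. The hooks in Step 1 below also appear in [2]. The constant $\kappa$ also governs the local and union queue numbers of $K_n$ [3]. Our permutation problem is related to the conjecture on binary X-rays of permutations [4], but we do not use that conjecture.

## 2. The known lower bound

The following bound and the exchange argument in its proof are from [1]. We include a proof because we need the exact lower-order terms, and these differ between the statement and the proof of the density theorem in [1].

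**Proposition 3 ([1]).** For $n\ge3$, we have $\operatorname{riq}(K_n)\ge\Lambda(n)$.

*Proof.* Call an edge *long* if its length is at least $2$. We first show that a rique on $[1,\nu]$, with $\nu\ge3$, has at most $2\nu-5$ long edges.

Let $O(y)$ be the set of $x<y$ that have an edge $(x,y')$ with $y'>y$. Charge each long edge $(x,y)$ as follows.

- If it is the longest edge with left endpoint $x$, charge it to the pair $(x,x+1)$. Here $x=\max O(x+1)$.
- Otherwise, charge it to the pair $(x,y)$. Here $x\in O(y)$, and $x$ is the minimum or maximum of $O(y)$ because (1) is forbidden.

The charging is injective. At most one charged pair has second entry $2$, and at most two have second entry $y$ for each $y\in[3,\nu-1]$. This gives the bound $2\nu-5$.

Now take a $k$-page layout of $K_n$ on $[1,n]$. We may assume $k\le n-2$. Suppose that pages $i,\dots,k$ use only vertices in $[i,n]$. If they contain edges with left endpoint $i$, renumber them so that page $i$ contains the longest such edge, and move all the others to page $i$.

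Page $i$ remains a rique. Indeed, a moved edge could only play the role of $(a,a')$ in (1), and the longest edge would then play that role too. By induction, we may assume that page $i$ uses only $[i,n]$, for every $i$. Counting long edges gives
$$\binom{n-1}2\le\sum_{i=1}^k(2n-2i-3)=(2n-4)k-k^2.$$
This is equivalent to $(n-2-k)^2\le(n-2)(n-3)/2$. ∎

## 3. The construction

A set of edges is *monotone* if any two of its edges $(x,y),(x',y')$ with $x<x'$ satisfy $y\le y'$. Two edges $(x,y),(x',y')$ *cross* if $x<x'<y<y'$.

**Lemma 4.** Let $Q$ be monotone and let $S$ contain no two crossing edges. Suppose that no left endpoint of an edge of $Q$ lies strictly between the endpoints of an edge of $S$. Then $Q\cup S$ is a rique.

*Proof.* Suppose three edges of $Q\cup S$ satisfy (1). If $(b,b')\in Q$, then $(a,a')\notin Q$ by monotonicity, and $(a,a')\notin S$ because $a<b<a'$. If $(b,b')\in S$, then $(c,c')\notin S$ because the two edges cross, and $(c,c')\notin Q$ because $b<c<b'$. Both cases are impossible. ∎

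Fix integers $d\ge1$ and $1\le e\le d+1$, and put
$$k=2d+e+1,\qquad g=d-e,\qquad q=d-1.$$
For $w\in[0,d]$ define
$$p_w=\begin{cases}w+1&\text{if }w\le g,\\ 2w-g+2&\text{if }w>g,\end{cases}\qquad\qquad b_w=\min(p_w,\;e+w).$$

**Proposition 5.** Let $(\alpha_i)$ and $(\gamma_i)$ be permutations of $[0,q-1]$, and consider the $2d$ *capacities*
$$b_0,\dots,b_d\qquad\text{and}\qquad e+3+\alpha_i+\gamma_i\quad(0\le i<q).$$
Suppose the integers $1,\dots,2d$ can be matched bijectively to these capacities so that no integer exceeds its capacity. Then $\operatorname{riq}(K_{3k+d+1})\le k$.

*Proof.* Put
$$D=d+e,\qquad m=k+d,\qquad N=m+k.$$
We use the vertex set $[-k,N]$, which has $3k+d+1$ elements, and pages numbered $1,\dots,k$.

**Step 1: hooks.** Page $p$ receives the monotone set
$$H_p=\{(p-k-1,\,y):p-k-1<y\le N+1-p\}\ \cup\ \{(x,\,N+1-p):p-k-1\le x\le0\}.$$
An edge $(x,y)$ with $x<0$ lies in $H_p$ for $p=\min(x+k+1,\,N+1-y)$. An edge $(0,y)$ with $y>m$ lies in $H_{N+1-y}$.

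**Step 2: staircases.** Define $a_1<\dots<a_D<a_{D+1}=\infty$ by
$$a_j=j+1\quad(1\le j\le d-1),\qquad a_{d-1+i}=d+2i\quad(1\le i\le e),\qquad a_D=d+2e+1.$$
For $j\in[1,D]$ let
$$T_j=\{(x,y):1\le x\le D+1-j,\ \ y\le N,\ \ a_{x+j-1}\le x+y-m<a_{x+j}\}.$$
For fixed $x$, the last condition says that $y-m$ lies in the nonempty interval $[a_{x+j-1}-x,\ a_{x+j}-x-1]$. The upper end of this interval is the lower end of the interval for $x+1$. Thus $T_j$ is monotone, and all its right endpoints are at least $m+a_j-1$.

Add $T_j$ to page $p=k+2-a_j$. Since $N+1-p=m+a_j-1$, the set $H_p\cup T_j$ is monotone. Its left endpoints are at most $D+1-j$. We call this number the *width* of the page. Each width in $[1,D]$ occurs once.

The pages used in this step are

- those in $[d+e+3,\,k]$,
- the pages $d+e+1,\ d+e-1,\ \dots,\ g+3$, and
- the page $g+2$, which exists because $g\ge-1$.

The other pages are exactly $p_0,\dots,p_d$. We call them *free*.

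The staircases cover every edge $(x,y)$ with $1\le x\le D$ and $x+y-m\ge a_x$. To see this, choose $i\in[x,D]$ with $a_i\le x+y-m<a_{i+1}$ and take $j=i-x+1$. So an uncovered edge $(x,y)$ with $x\le D$ satisfies one of the following:

$$0\le x\le d-1,\ \ y\le m;\qquad d\le x<D,\ \ y\le x+k+1;\qquad x=D,\ \ y\le x+k. \tag{2}$$

**Step 3: chains.** A *chain* is a sequence of edges in which each edge lies in the closed interval spanned by its predecessor. A chain has no crossings and lies in the interval spanned by its first edge.

Start with the chains
$$\begin{aligned}
L_z&:\ (0,z),(1,z),\dots,(z-k,z) &&\text{for } z\in[k,m],\\
L_z&:\ (z-k-1,z),(z-k,z) &&\text{for } z\in[m+1,m+e],\\
R_z&:\ (z,N),(z,N-1),\dots,(z,z+k) &&\text{for } z\in[D+1,m].
\end{aligned}$$
By (2), they cover all remaining edges of length at least $k$. Every edge of length $k$ in $[0,N]$ is the last edge of exactly one of them.

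We extend the chains for $\ell=k-1,k-2,\dots,1$ in turn. For each $\ell$ we specify below one edge $(s,s+\ell)$ in $[0,N]$, called the *seed* of length $\ell$, which starts a new chain. The chain currently ending in $(x,x+\ell+1)$ is extended by
$$(x,\,x+\ell)\quad\text{if }x<s,\qquad\qquad (x+1,\,x+\ell+1)\quad\text{if }x\ge s.$$
After this, every edge of length $\ell$ in $[0,N]$ is the last edge of exactly one chain. So all remaining edges get covered, whatever the seeds are. Extended chains keep their names.

We choose the seeds as follows.

- For $\ell\in[2d+1,k-1]$, the seed is $(N-\ell,N)$. Call its chain $R_{N-\ell}$. This defines $R_z$ for $z\in[m+1,m+e]$.
- If $\ell\le2d$ is matched to $b_w$, the seed is $(N-\ell,N)$. Call its chain $B_w$.
- If $\ell\le2d$ is matched to $e+3+\alpha_i+\gamma_i$, put $c_i=d-1-\alpha_i$ and $z_i=D+2+\gamma_i$. The seed is $(z_i-\ell,z_i)$. Call its chain $A_i$. It lies in $[c_i,z_i]$, because $z_i-c_i=e+3+\alpha_i+\gamma_i\ge\ell$.

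A seed with right endpoint $N$ makes every existing chain keep its left endpoint at that step. All seeds of length at least $2d+1$ are of this kind. Therefore:

$(*)$ The chain $R_z$ consists of the edges $(z,y)$ with $z+2d+1\le y\le N$, followed by edges lying in $[z,\,z+2d+1]$.

**Step 4: assigning chains to pages.** The numbers $c_i$ run through $[1,d-1]$, and the numbers $z_i$ run through $[D+2,k-1]$. So the following table lists every page once and every chain once.

| Page | Pivot $z$ | Chains |
|---|---|---|
| width $c=c_i\in[1,d-1]$ | $z_i\in[D+2,k-1]$ | $A_i,\ R_z$ |
| width $c\in[d,D-1]$ | $c+k+1\in[m+1,m+e]$ | $L_z,\ R_z$ |
| width $c=D$ | $D+1$ | $R_z$ |
| free page $p_w$ | $m-w\in[k,m]$ | $L_z,\ R_z,\ B_w$ |

On a page of width $c$, the chain $R_z$ lies in $[z,N]$ with $z>c$, and the other chain, if present, lies in $[c,z]$. Lemma 4 applies with $Q$ the union of the hook and the staircase, and $S$ the union of the chains.

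Now consider the free page $p_w$, with pivot $z=m-w$. Let $\ell\le b_w$ be the length of the seed of $B_w$. Put
$$Q=H_{p_w}\cup\{(z,y):N-\ell<y\le N\},$$
and let $S$ consist of the other edges of the page. Since $\ell\le p_w$, the set $Q$ is monotone. Since $\ell\le e+w$, we have
$$N-\ell\ge z+k-e=z+2d+1.$$
By $(*)$, the chain $R_z\setminus Q$ lies in $[z,N-\ell]$. Thus $S$ consists of three chains lying in $[0,z]$, $[z,N-\ell]$ and $[N-\ell,N]$, respectively. Every left endpoint in $Q$ is at most $0$ or equal to $z$. Lemma 4 applies again, so every page is a rique. ∎

## 4. Sums of two permutations

An *instance* of size $q$ is a pair $(V,\tau)$, where $V$ is a set of $q$ integers and $\tau$ is an integer. Given bijections $\alpha,\gamma:V\to[0,q-1]$, the *surplus* of $v\in V$ is
$$\alpha(v)+\gamma(v)+v-\tau.$$
The instance is *solvable* if the bijections can be chosen so that every surplus is nonnegative. The total surplus does not depend on the bijections. We call it the *slack*:
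$$\operatorname{sl}(V,\tau)=q(q-1)+\sum_{v\in V}v-q\tau.$$

### 4.1 The instances we need

Use the notation of Section 3 and assume $1\le e\le d$. Put $\tau=2d-e-3$ and
$$W=[0,g-1]\cup\{g+2i-1:1\le i\le e-1\}.$$
For $e\ge2$, let $W^\circ$ be obtained from $W$ by replacing $g+1$ with the larger number $g+2e-2$. Both sets have $q=g+e-1$ elements.

**Lemma 6.** If $(W,\tau)$ is solvable, or if $e\ge2$ and $(W^\circ,\tau)$ is solvable, then $\operatorname{riq}(K_{3k+d+1})\le k$. Moreover,
$$\operatorname{sl}(W,\tau)=e(e-1)-\binom g2,\qquad \operatorname{sl}(W^\circ,\tau)=e(e+1)-\binom g2-3. \tag{3}$$

*Proof.* If $e=1$, the numbers $b_w$ are $1,\dots,d+1$. If $e\ge2$, they are the elements of
$$[1,g+1]\ \cup\ \{g+2i:2\le i\le e-1\}\ \cup\ \{g+2e-1,\ g+2e\}.$$
In both cases they are distinct elements of $[1,2d]$. Match each of these integers to the capacity equal to it.

As $\ell$ runs through the other integers of $[1,2d]$, the number $v=2d-\ell$ runs through $W$ if $e=1$, and through $W^\circ$ if $e\ge2$. The condition $\ell\le e+3+\alpha+\gamma$ is equivalent to $\alpha+\gamma+v\ge\tau$. A solution for $W$ also gives one for $W^\circ$. Proposition 5 now yields the first claim.

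Next, $\sum_{v\in W}v=\binom g2+(e-1)q$ and $q-1-\tau=1-g$. Hence
$$\operatorname{sl}(W,\tau)=q(e-g)+\binom g2=e(e-1)-\binom g2.$$
Passing to $W^\circ$ adds $2e-3$. ∎

### 4.2 A halving argument

Consider any instance $(V,\tau)$ of size $q$, and integers $0\le r\le u\le q$. To *peel* distinct elements $v_0,\dots,v_{u-1}$ of $V$ with parameter $r$ means to set
$$(\alpha(v_i),\gamma(v_i))=\begin{cases}(r+i,\ i)&\text{if }0\le i<u-r,\\ (r+i-u,\ q-u+i)&\text{if }u-r\le i<u.\end{cases} \tag{4}$$
The sum $\alpha(v_i)+\gamma(v_i)$ is $2i+r$ in the first case and $2i+r+q-2u$ in the second.

The unused $\alpha$-values form the interval $[u,q-1]$, and the unused $\gamma$-values form the interval $[u-r,q-r-1]$. After translating these intervals, what remains is the instance
$$\big(V\setminus\{v_0,\dots,v_{u-1}\},\ \tau-2u+r\big)$$
of size $q-u$. Its slack is $\operatorname{sl}(V,\tau)$ minus the total surplus of the peeled elements.

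A *ladder* is a finite set $V$ of nonnegative integers such that $v\in V$ and $v\ge2$ imply $v-2\in V$. The set $W$ is a ladder. Let $\operatorname{odd}(q)$ denote the largest odd divisor of $q$.

**Lemma 7.** If $V$ is a ladder of size $q\ge1$ and $\operatorname{sl}(V,\tau)\ge\operatorname{odd}(q)-1$, then $(V,\tau)$ is solvable.

*Proof.* We use induction on $q$. The case $q=1$ is immediate. Let $q\ge2$, $M=\max V$ and $r=\tau-M$.

Suppose first that $r\le0$. List $V$ in decreasing order, starting with index $0$. The element with index $i$ is at least $M-2i$, so giving it $\alpha=\gamma=i$ solves the instance.

Now let $r>0$ and $u=\lfloor q/2\rfloor$. The slack is nonnegative and $\sum_{v\in V}v\le qM-\binom q2$. Hence $r\le(q-1)/2\le u$.

At least half of the elements of $V$ have the parity of $M$, because $v\mapsto v+1$ maps the other elements injectively to these. So $v_i=M-2i$ belongs to $V$ for $0\le i<u$, and removing these elements leaves a ladder. Peel them with parameter $r$. Then $u-r$ of them have surplus $0$, and $r$ of them have surplus $q-2u\in\{0,1\}$.

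If $q$ is even, neither the slack nor the odd part of the size changes. If $q$ is odd, the remaining slack is at least
$$q-1-r\ge(q-u)-1\ge\operatorname{odd}(q-u)-1.$$
In both cases the induction hypothesis applies. ∎

### 4.3 Proof of Theorem 1(a)

Let $k=\lceil\kappa n\rceil$. Since $1/\kappa=3+\lambda$, we have $n\le3k+\lfloor\lambda k\rfloor$. For $k=1,2,3$ this gives $n\le3,6,10$, respectively. These cases follow from the explicit layouts in [1] of $K_4$, $K_7$ and $K_{11}$ on one, two and three pages.

For $k\ge4$ put
$$d=\max\big(\lfloor k/3\rfloor,\ \lfloor\lambda k\rfloor-1\big),\qquad e=k-2d-1.$$
Then $d\ge1$ and $2d+2\le k\le3d+2$, so $1\le e\le d+1$. Also $n\le3k+d+1$. It suffices to show $\operatorname{riq}(K_{3k+d+1})\le k$.

Suppose $g=-1$. Then $b_w\ge2w+1$ for all $w$. Take $\alpha_i=\gamma_i=i$. Match $2w+1$ to $b_w$ for $w<d$, match $2d$ to $b_d$, and match $2i+2$ to $e+3+2i$ for $0\le i<q$. Proposition 5 applies.

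Suppose $g\ge0$. If $q=0$, the instance $(W,\tau)$ is trivially solvable. Otherwise, by Lemmas 6 and 7, it suffices to show $\operatorname{sl}(W,\tau)\ge q-1$. By (3), this is equivalent to
$$(e-1)^2+1\ge\frac{g(g+1)}2. \tag{5}$$
This is clear for $g\le1$. If $g\ge2$, then $d\ne\lfloor k/3\rfloor$, because $g=3d+1-k$. Hence $d+1\le\lambda k$, that is,
$$e+g+1\le\lambda(3e+2g+1).$$
Rearranging and dividing by $1-2\lambda=3-2\sqrt2$ gives $g+2\le\sqrt2\,(e-1)$, which implies (5). ∎

For example, $(d,e)=(3,2)$ satisfies (5). Together with Proposition 3, this gives $\operatorname{riq}(K_{31})=9$, whereas the conjectured value was $10$.

## 5. Removing the loss

For part (b) we must solve $(W^\circ,\tau)$ when its slack is only a small multiple of $q$. We will peel slightly more than half of the elements, so that the remaining size is divisible by a large power of two. Some peeled elements then have negative surplus. The next lemma repairs them.

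**Lemma 8.** Consider $u$ elements with $\alpha$-values $0,\dots,u-1$, listed in this order. Call the first $r$ of them the *lower run* and the others the *upper run*. Assume the following, for some $t\ge1$.

1. Along each run, the $\gamma$-values are consecutive increasing integers.
2. The surpluses lie in $[-t,-1]$ on the lower run and in $[1,t]$ on the upper run.
3. Along each run, the surplus changes at most twice.

Let $-\Sigma^-$ and $\Sigma^+$ be the total surpluses of the lower and upper run. Suppose a positive integer $\rho$ satisfies
$$\Sigma^-+3t\rho<\rho^2\le\Sigma^+-3t\rho. \tag{6}$$
Then the $\alpha$-values and the $\gamma$-values can each be permuted among these $u$ elements so that all their surpluses become nonnegative.

*Proof.* We cut both runs into consecutive blocks, starting where the runs meet.

*Upper run.* Put $n_0=n_1=\rho$. For $i=1,2,\dots$, let $C_i$ consist of the next $n_i$ elements going upwards. Let $\sigma_i$ be the least surplus in $C_i$, and put $n_{i+1}=n_{i-1}-\sigma_i$. Stop as soon as $n_{i+1}\le0$.

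We check that enough elements are always available. All $n_i$ are at most $\rho$. When $C_i$ is about to be formed, the recurrence gives
$$0<n_{i-1}n_i=\rho^2-\sum_{j<i}n_j\sigma_j.$$
At most two earlier blocks have nonconstant surplus. So if fewer than $n_i$ elements remained, we would have
$$\Sigma^+\le\sum_{j<i}n_j\sigma_j+3t\rho<\rho^2+3t\rho,$$
contrary to (6). Elements left over when the process stops are not changed.

*Lower run.* Put $m_0=m_1=\rho$. For $i=1,2,\dots$, let $E_i$ consist of the next $m_i$ elements going downwards, or of all remaining elements if there are fewer. Let $-\delta_i$ be the least surplus in $E_i$, and put $m_{i+1}=m_{i-1}-\delta_i$.

All $m_i$ are at most $\rho$. At most two blocks have nonconstant surplus, and at most one is incomplete. Therefore
$$m_im_{i+1}=\rho^2-\sum_{j\le i}m_j\delta_j\ge\rho^2-\Sigma^--3t\rho>0.$$
So $m_{i+1}>0$ at every step, and we can continue until the lower run is exhausted.

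*Exchanges.* In increasing order of $\alpha$, the blocks are
$$\dots,E_2,E_1,C_1,C_2,\dots$$
Label the pairs of adjacent blocks alternately $\alpha$ and $\gamma$, giving $(E_1,C_1)$ the label $\alpha$. Pairs with the same label are disjoint. A pair labelled $\gamma$ lies within one run. Thus the two blocks of every pair occupy adjacent intervals, in the displayed order, in the coordinate named by its label.

For every pair, exchange its two blocks in that coordinate, keeping the order within each block. The surplus of each element then increases by the size of the next block and decreases by the size of the preceding block. A missing block counts as empty.

On $C_i$ the change is at least $n_{i+1}-n_{i-1}=-\sigma_i$. On $E_i$ it is at least $m_{i-1}-m_{i+1}=\delta_i$. So all surpluses are now nonnegative. ∎

### Proof of Theorem 1(b)

We may assume $0<\varepsilon<1$. Implied constants may depend on $\varepsilon$, and $n$ is sufficiently large throughout.

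**Parameters.** Put
$$k=\lceil\Lambda(n)+\varepsilon\rceil,\qquad d=n-3k-1,\qquad e=k-2d-1,$$
and define $g,q,\tau,W^\circ$ as before. We have $n=(3+\lambda)k+O(1)$ and $1-2\lambda=\lambda^2$. Hence
$$q=\lambda k+O(1),\qquad e=\lambda q+O(1),\qquad g-e=\lambda^2q+O(1). \tag{7}$$
In particular $2\le e\le d$. By Lemma 6, it suffices to solve $(W^\circ,\tau)$.

Let $Y=\sqrt{(n-2)(n-3)/2}$. Substituting $n=10e+7g+4$ and $n-k-2=7e+5g+1$ gives
$$Y^2-(n-k-2)^2=e(e+1)-\binom g2.$$
By the choice of $k$, we have $0\le n-k-2\le Y-\varepsilon$. Since $Y>q$, equation (3) yields
$$\operatorname{sl}(W^\circ,\tau)\ge2\varepsilon Y-\varepsilon^2-3\ge\varepsilon q. \tag{8}$$

**Choice of constants.** Fix a power of two $J\ge4/\varepsilon$. The number $\lambda^2$ is irrational. So every residue class modulo $2J$ contains arbitrarily large integers $t$ for which some integer $h$ satisfies
$$\frac\varepsilon3<\frac h2-t\lambda^2+2\lambda<\frac{2\varepsilon}3. \tag{9}$$
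Since $0<2\lambda^2<1$, we have $1\le h\le t-3$ when $t$ is large enough. Fix one such pair $(t,h)$ for each residue class, independently of $n$.

Use the pair with $t\equiv q\pmod{2J}$. Then $t,h=O(1)$. Put
$$u=\frac{q+t}2,\qquad M=g+2e-3,\qquad r=\tau-M+h=g-e+h.$$
By (7), we have $M=(1+\lambda)q+O(1)$, and
$$0<r<u<q,\qquad e\le u,\qquad M\ge2u.$$

**Peeling.** For $0\le i<u$ let $v_i=M-2i+\eta_i$, where
$$\eta_0=1,\qquad \eta_i=2\quad(1\le i\le e-2),\qquad \eta_i=0\quad(i\ge e-1).$$
The numbers $v_0,\dots,v_{e-2}$ are exactly the elements of $W^\circ$ larger than $g-1$. The later ones are $g-1,g-3,\dots$, and they are nonnegative. So the $v_i$ are distinct elements of $W^\circ$, and removing them leaves a ladder.

Peel them with parameter $r$. By (4), the surplus of $v_i$ is
$$h+\eta_i\quad\text{for }i<u-r,\qquad\qquad h-t+\eta_i\quad\text{for }i\ge u-r.$$
The first group is an upper run and the second a lower run, and they satisfy conditions 1–3 of Lemma 8. By (7), their total surplus is
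$$Z=\Sigma^+-\Sigma^-=hu-tr+2e-3=\Big(\frac h2-t\lambda^2+2\lambda\Big)q+O(1).$$
By (9),
$$\varepsilon q/4\le Z\le3\varepsilon q/4. \tag{10}$$

Let $\rho=\big\lfloor\sqrt{(\Sigma^++\Sigma^-)/2}\,\big\rfloor$. Since $\Sigma^\pm=O(q)$, we have $t\rho=O(\sqrt q)$ and $\rho^2=(\Sigma^++\Sigma^-)/2+O(\sqrt q)$. So the lower bound in (10) implies (6). Lemma 8 makes the surpluses of all peeled elements nonnegative, without changing the sets of $\alpha$-values and $\gamma$-values they use.

**The remaining instance.** Its set is a ladder of size $q-u=(q-t)/2$, and this size is divisible by $J$. By (8) and (10), its slack is at least
$$\varepsilon q-Z\ge\frac{\varepsilon q}4\ge\frac qJ\ge\operatorname{odd}(q-u).$$
Lemma 7 solves it. Hence $(W^\circ,\tau)$ is solvable, and $\operatorname{riq}(K_n)\le k$. ∎
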